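\documentclass[11pt]{amsproc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Plateau's problem for discrete minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Plateau's problem in the curvature theory based on parallel meshes
and mixed areas. For every convex polytope $W\subset\R^3$, every simple closed
polygon bounds a polyhedral disc with finitely many faces whose area relative
to $W$ is least among all discs, polyhedral or not. This disc has vanishing
mean curvature with respect to a Gauss image on $W$. In other words, the
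Plateau problem for a crystalline surface energy always has a polyhedral
solution of disc type. We also show that Christoffel duals of convex
quadrilateral meshes minimize relative area where they are graphs, and that the
polyhedral solutions approach classical ones as $W$ approaches the ball.
\end{abstract}
\maketitle

\section{Introduction}

Discrete differential geometry has two main notions of minimal surface. The
triangle meshes of Pinkall and Polthier \cite{PP} are critical points of area
for fixed combinatorics, and are well suited to boundary value problems. The
surfaces of \cite{BP} and \cite{BHS} come from integrable systems. They are
Christoffel duals of their Gauss images, and they retain much of the structure
of the smooth theory.

Bobenko, Pottmann and Wallner \cite{BPW} explained the second notion in terms
of curvature. If $m$ is a polyhedral surface and $s$ is an edgewise parallel
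mesh, regarded as its Gauss image, then the mean curvature of a face $f$ is
\[
 H_f=-\frac{A(m(f),s(f))}{A(m(f))},
\]
where $A(\cdot,\cdot)$ is the mixed area. Christoffel duality is the equation
$H=0$. As in relative differential geometry, the Gauss image need not lie on
the unit sphere.

Smooth minimal surfaces are characterized variationally, and they span every
Jordan curve. It is natural to ask for the same here. Lam \cite{Lam} has
related integrable minimal surfaces to critical points of a discrete area, and
special boundary value problems are solved by circle and ring patterns
\cite{BHS,BHSm}. We know of no existence theorem for an arbitrary boundary.

We take the Gauss image on a convex polytope $W$ with support function $F$, and
measure a surface with unit normal $n$ by its {\em relative area}
$\int F(n)\,dA$. This is the crystalline energy studied by Taylor \cite{T78}.
Its minimizers are far from unique and can be curved. Taylor \cite{T91} bounded
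the number of plane segments in a crystalline minimal surface in terms of its
topology, its boundary and $W$. Sullivan \cite{Su} approximated minimizers by
polyhedral ones. Recently Z\"ust \cite{Z} constructed polyhedral minimizers for
particular contours in maximum norm spaces, and asked whether they exist more
generally.

Our main result, Theorem~\ref{thm:main}, says that {\em for every convex
polytope $W$ and every simple closed polygon $\Gamma\subset\R^3$, the least
relative area of a disc spanning $\Gamma$ is attained by a polyhedral disc with
finitely many faces}. This disc has $H=0$ in the sense of \cite{BPW}, where, as
with face offsets in general, the Gauss image may split a vertex into several.
The polytope need not be symmetric or generic, and the polygon may be knotted.
The combinatorics of the solution is determined by the minimization.

For the proof we round off $W$ and study the Gauss map of the corresponding
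minimizer. It is a branched covering of bounded degree, and the part of the
surface which lies over an edge of $W$ contracts to boundedly many straight
lines. These lines cut the limit surface into pieces on which relative area is
a boundary term. Each piece is then replaced by an envelope of polyhedral
cones. The idea of dividing the Gauss map according to the cells of $W$ occurs
in \cite{T91}. We also use the Cahn--Hoffman field \cite{HC}, Rad\'o's method
of counting saddles \cite{Ra}, and McShane's extension formula \cite{Mc}.

\section{Relative area and discrete minimal surfaces}

Here we fix notation and connect mean curvature with area. Let $W\subset\R^3$
be a convex body with the origin in its interior. We write
$F(\nu)=\max_{z\in W}\<z,\nu\>$, and $W(\nu)$ for the set where this maximum is
attained. Let $\Gamma$ be an oriented simple closed polygon with $k$ vertices,
and let $D$ be the open unit disc. As usual, $\CC(\Gamma)$ consists of the maps
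$X\in H^1(D,\R^3)$ whose trace is continuous and runs once around $\Gamma$,
weakly monotonically and in the given sense. We put
\[
 \nu=\partial_1X\times\partial_2X,\qquad \AA_W(X)=\int_D F(\nu).
\]
A {\em polyhedral disc} $m$ is a finite cell decomposition of an oriented
closed disc, with a map to $\R^3$ which takes each face $f$ homeomorphically
onto a planar polygon $m(f)$. Self-intersections are allowed. If the boundary
is $\Gamma$, then $m$ has a Lipschitz parametrization in $\CC(\Gamma)$, and
$\AA_W(m)=\sum F(n_f)A(m(f))$, where $n_f$ is the unit normal of $f$.

\subsection{Gauss images on a polytope.}

The mixed area of parallel polygons $P,Q$ with normal $n$ is given by
\begin{equation}\label{eq:mixed}
 2A(P,Q)=\sum\nolimits_e\det(n,z_e,\vec e\,).
\end{equation}
Here $\vec e$ runs through the edge vectors of $P$, and $z_e$ is any point on
the line of the corresponding edge of $Q$.

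\begin{defn}\label{def:min}
A polyhedral disc $m$ is minimal relative to $W$ if each edge $e$ carries a
point $z_e$, lying in $W(n_f)$ for every adjacent face $f$, such that
\begin{equation}\label{eq:balance}
 \sum\nolimits_{e\subset\partial f}z_e\times\vec e=0
 \qquad\text{for every face } f.
\end{equation}
\end{defn}

This is the equation $H=0$. Indeed, the tangential part of \eqref{eq:balance}
is $F(n_f)\,n_f\times\sum\vec e$, which always vanishes, and the normal part is
\eqref{eq:mixed}. If at each vertex $i$ the lines $z_e+\R\vec e$ meet in a
point $s_i$, then $s$ is a mesh parallel to $m$ whose face planes and edge
lines touch $W$, and $(m,s)$ is a minimal pair. A vertex where the lines do not
meet is cut off by a face of size zero: we replace it by one copy for each
incident edge $e$, with Gauss image $z_e$. The new edges of $m$ have length
zero and contribute nothing to \eqref{eq:mixed}.

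Condition \eqref{eq:balance} persists when coplanar neighbouring faces are
merged. After merging, the line $z_e+\R\vec e$ of an interior edge is the
intersection of two support planes of $W$. Thus the Gauss image is obtained by
translating the faces of $m$ until they touch $W$, exactly as for conical
meshes. No splitting is needed where three faces with independent normals meet.

\begin{example}
Suppose $W$ is circumscribed to the unit sphere, and that $f$ and its
neighbours have the normals of facets of $W$. Then \eqref{eq:balance} reads
$\sum|\vec e\,|\tan(\theta_e/2)=0$, with signed exterior dihedral angles
$\theta_e$.
\end{example}

\subsection{A variational principle.}

\begin{prop}\label{prop:EL}
A polyhedral disc which minimizes $\AA_W$ in $\CC(\Gamma)$ is minimal relative
to $W$.
\end{prop}

\begin{proof}
For a Lipschitz field $\phi$ vanishing on the boundary, let $\dot\nu$ be the
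derivative of $\nu$ along $m+t\phi$. Minimality gives
$\int\max_{z\in W(\nu)}\<z,\dot\nu\>\ge0$. By the Hahn--Banach theorem in $L^1$
there is a measurable field $z\in W(\nu)$ with $\int\<z,\dot\nu\>=0$ for all
such $\phi$. This means that $z\times dm$ is closed, so it is the differential
of a Lipschitz map $\tilde m$.

Approximate an edge $e$ by parallel segments inside an adjacent face $f$. Since
$W(n_f)$ is compact and convex, the increment of $\tilde m$ along $e$ equals
$z_{e,f}\times\vec e$ for some $z_{e,f}\in W(n_f)$. If $f'$ is the other
adjacent face, then $z_{e,f}-z_{e,f'}$ is parallel to $\vec e$, and so
$z_{e,f}\in W(n_{f'})$ as well. Take $z_e=z_{e,f}$. The increments of
$\tilde m$ around a face sum to zero.
\end{proof}

The next statement goes in the opposite direction. It applies to the surfaces
of \cite{BP,BHS} wherever the Gauss image is part of a convex polytope.

\begin{prop}\label{prop:converse}
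Let $(m,s)$ be a minimal pair such that each $m(f)$ is a strictly convex
quadrilateral and $s(f)\subset W(n_f)$. If $m$ is the graph of a function $u$,
with upward normals, then it minimizes $\AA_W$ among Lipschitz graphs with the
same domain and boundary values.
\end{prop}

\begin{proof}
Let $p_i$ and $q_i$, $i\in\mathbb Z_4$, be the vertices of $m(f)$ and $s(f)$,
in planar coordinates. By \eqref{eq:mixed} there are numbers $\psi_i$ with
$\psi_{i+1}-\psi_i=\det(q_i,p_{i+1}-p_i)$. Choose $\mu_i>0$ with
$\sum(-1)^i\mu_i(1,p_i)=0$. The bilinear interpolant of the vectors
$\mu_i(1,p_i,\psi_i)$ over the unit square has the form
\[
 v=v_0+\alpha v_1+\beta v_2+\alpha\beta v_3,
\]
where $v_3$ points along the last axis. In homogeneous coordinates it
represents the graph of a smooth function $\psi$ on $m(f)$. The tangent plane
\[
 v\wedge v_\alpha\wedge v_\beta
 =(v_0-\alpha\beta v_3)\wedge(v_1+\beta v_3)\wedge(v_2+\alpha v_3)
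\]
is bilinear in $(\alpha,\beta)$, and its component involving only the first
three coordinates is constant. So $d\psi=\det(z,\cdot)$ with $z$ bilinear in
$(\alpha,\beta)$. At $p_i$ we have $z=q_i$. Hence $z$ takes values in $W(n_f)$
and maps edges into corresponding edges.

The form $z\times dm$ is therefore closed on each face, and its restrictions to
an edge from both sides agree. Its third component says that the horizontal
part of $z$ is divergence free. For any competitor $u'$,
\[
 \int F(-\nabla u',1)\ge\int\<z,(-\nabla u',1)\>
 =\int\<z,(-\nabla u,1)\>=\AA_W(m).\qedhere
\]
\end{proof}

\section{Least area discs for smooth Gauss images}\label{sec:smooth}

This section is auxiliary. We call $W$ {\em elliptic} if $W(n)$ is a single
point $z(n)$, the map $z:S^2\to\R^3$ is Lipschitz, and
\begin{equation}\label{eq:elliptic}
 \<z(n)-z(n'),n\>\ge c\,|n-n'|^2\qquad\text{for some }c>0.
\end{equation}
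Assume that $W$ is elliptic and that $\Gamma$ is not planar. Hildebrandt and
von der Mosel \cite{HM} proved that, for convex, positive and positively
homogeneous $F$, the functional $\AA_W$ has a minimizer $X\in\CC(\Gamma)$ which
is continuous on $\bar D$ and conformal almost everywhere. We fix such an $X$
and put $N=\nu/|\nu|$ and $h_n=\<X,n\>$. No $h_n$ is constant.

\subsection{Height functions.}

A function $h$ on a disc is {\em $K$-harmonic} if it has a {\em conjugate} $g$,
meaning that $h,g\in H^1_{\rm loc}$ and
\begin{equation}\label{eq:qr}
 |\nabla h|^2+|\nabla g|^2\le
 K(\partial_1h\,\partial_2g-\partial_2h\,\partial_1g).
\end{equation}
Then $h+ig$ is quasiregular, that is, a quasiconformal map followed by a
holomorphic one. We need the following standard consequences \cite{AIM}.

A nonconstant $h$ satisfies the maximum principle and Caccioppoli's inequality.
Near any point $w_0$ it has the form $h(w_0)+\operatorname{Re}\chi^j$, with
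$\chi$ quasiconformal and $\chi(w_0)=0$. We call $w_0$ {\em critical} if
$j\ge2$, which is the case exactly when $h+ig$ is not injective near $w_0$.
Critical points are isolated. For fixed $K$, a bounded sequence of functions
$h$, together with normalized conjugates, has a locally uniformly convergent
subsequence. If the limit is nonconstant, Hurwitz' theorem holds. The critical
points of the limit are the limits of critical points, and any other point has
a neighbourhood on which the maps $h+ig$ are eventually injective.

A point of $\partial D$ which $X$ does not map to a vertex of $\Gamma$ is
called a {\em side point}. Near it we extend $X$ by $X(1/\bar w)=\rho X(w)$,
where $\rho$ is the half turn about that side.

\begin{lem}\label{lem:heights}
There is a $K$ such that all $h_n$ are $K$-harmonic on $D$, and on a disc about
each side point.
\end{lem}

\begin{proof}
Where $\nu=0$ we have $dX=0$. So the first variation in the direction
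$\phi\in C^1(\bar D,\R^3)$ exists, and with $z=z(N)$ it equals
\[
 \delta(\phi)=\int_D\<z\times\partial_1X,\partial_2\phi\>
 -\<z\times\partial_2X,\partial_1\phi\>.
\]
It vanishes if $\phi$ has compact support. Hence $z\times dX=d\tilde X$ with
$\tilde X\in H^1$. Put $z^\pm=z(\pm n)$ and
\[
 g_n=\<z^+\times X-\tilde X,\ z^+-z^-\>.
\]
Then $g_{-n}=-g_n$, and $dg_n=\<dX,(z^+-z^-)\times(z^\pm-z)\>$ for either sign.
Expanding the double cross product gives
\[
 \partial_1h_n\,\partial_2g_n-\partial_2h_n\,\partial_1g_n
 =|\nu|\,(\xi^+\eta^-+\xi^-\eta^+),
\]
where $\xi^\pm=\<z-z^\pm,N\>$ and $\eta^\pm=\<z^\pm-z,\pm n\>$. By
\eqref{eq:elliptic} this is at least $2c^2|\nu|\,|N-n|^2|N+n|^2$. By
conformality, $|\nabla h_n|^2$ and $|\nabla g_n|^2$ are at most
$C|\nu|\min|N\mp n|^2$. This proves \eqref{eq:qr} on $D$.

Next we show that the trace of $\tilde X$ is a Lipschitz function of arc length
on $\Gamma$. Write $X(e^{i\theta})=\gamma(\vartheta_0(\theta))$, where $\gamma$
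is the arc length parametrization. The harmonic extension $\vartheta(\theta,y)$
of $\vartheta_0$ to $y>0$ increases with $\theta$. It has finite energy on
$[0,2\pi]\times[0,1]$, because $\gamma$ is locally bi-Lipschitz. Let
$\chi(y)=\max(1-y/\eta,0)$ with $0<\eta<1$. Attaching the annulus
$\gamma(\vartheta)+t\chi(y)\phi(e^{i\theta})$, $0\le y\le1$, to $X+t\phi$ gives
a competitor. The relative area of the annulus is at most
\[
 C|t|\iint\big(\vartheta_\theta\,|\chi'|\,|\phi|
 +\chi\,|\vartheta_y|\,|\phi_\theta|\big)+O(t^2).
\]
Let $t\to0$ from either side, and then $\eta\to0$. We get
$|\delta(\phi)|\le C\int|\phi|\,d\vartheta_0$. Since
$\delta(\phi)=\int_{\partial D}\<\tilde X,d\phi\>$, the claim follows.

Finally consider a side, lying on the line $\R b$ with $|b|=1$, say. Along the
corresponding arc, $g_n+g_{\rho n}=g_n-g_{-\rho n}$ is a function of $\<X,b\>$
with Lipschitz constant at most $C|n+\rho n|=2C|\<n,b\>|$. As
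$h_n=\<n,b\>\<X,b\>$ there, we have $g_n+g_{\rho n}=\psi_n(h_n)$, where
$\psi_n:\R\to\R$ is Lipschitz uniformly in $n$. Outside $D$ we have
$h_n(w)=h_{\rho n}(1/\bar w)$, and we set
\[
 g_n(w)=-g_{\rho n}(1/\bar w)+\psi_n(h_n(w)).
\]
The traces match, and \eqref{eq:qr} holds with a larger $K$.
\end{proof}

\subsection{The Gauss map.}

\begin{prop}\label{prop:gauss}
The map $N$ agrees almost everywhere with a nonconstant, orientation reversing,
quasiregular map $D\to S^2$ which takes each value at most $k$ times. It
extends continuously to the side points, where it is orthogonal to the side.
Outside a closed countable set, the surface is locally a graph of class
$C^1\cap H^2$, and $d(z(N))$, as an endomorphism of the tangent plane, has
trace zero almost everywhere.
\end{prop}

\begin{proof}
For an interior or side point $w$, let $B(w)\subset S^2$ be the set of $n$ for
which $w$ is critical for $h_n$. By Hurwitz' theorem the relation $n\in B(w)$
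is closed. Let $S$ be the set of $w$ for which $B(w)$ meets every great circle.
It is relatively closed.

1. {\em $S$ is countable.} Let $w_0\in S$, and consider the maps
$X(w_0+rw)-X(w_0)$, rescaled to have maximum $1$ on $|w|\le1$. The local form
$\operatorname{Re}\chi^j$ of the three coordinates shows that they stay bounded
on $|w|<2$ as $r\to0$. A sequence of them converges to a nonconstant map
$X^\infty$. Its image is not contained in a line. Otherwise the gradients of
two coordinates would tend to zero in $L^2_{\rm loc}$ by Caccioppoli's
inequality, and so would the third by conformality.

Thus $\<X^\infty,n\>$ is constant for at most two unit vectors $\pm n$, and
some $n\in B(w_0)$ is different from these. Then $0$ is critical for
$\<X^\infty,n\>$. For all $n'$ near $n$, the function $\<X^\infty,n'\>$ has a
critical point in $|w|<1$, so $h_{n'}$ has critical points arbitrarily close to
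$w_0$. Hence $n'\in B(w_0)$. It follows that $S$ consists of critical points of
the functions $h_{n'}$, with $n'$ in a fixed countable dense set.

2. {\em Outside $S$ the surface is locally a graph.} The argument is in the
spirit of \cite{AN}. Let $w_0\notin S$, and choose a closed band about a great
circle which misses $B(w_0)$. Fix a disc about $w_0$ as in
Lemma~\ref{lem:heights}. By compactness, $w_0$ has a neighbourhood $U$ on which
$h_n+ig$ is injective for all $n$ in the band and all conjugates $g$ on that
disc.

Suppose $w\ne w'$ lie in $U$, and $X(w)-X(w')$ is orthogonal to a great circle
in the band. For $n$ on this circle we have $g(w)\ne g(w')$. The sign of
$g(w)-g(w')$ does not depend on $g$, because the conjugates of $h_n$ form a
convex set. It is locally constant in $n$ by compactness, and it is reversed
when $n$ is replaced by $-n$. This is impossible.

So $X$ is injective on $U$, and its chords avoid an open cone of directions.
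Hence $X(U)$ is the graph of a Lipschitz function $u$ over an open planar set.
As $X$ is conformal, its projection to that set is quasiconformal. On the part
which comes from $D$, the function $u$ solves the Euler--Lagrange equation,
which is uniformly elliptic by \eqref{eq:elliptic}. If $w_0$ is a side point,
this part lies locally over a half disc, and $u$ is affine on the diameter. The
classical theory in two variables (difference quotients and odd reflection, see
\cite[Chapters 8, 12]{GT}) shows that $u$ is of class $C^1\cap H^2$ up to the
diameter, with $|D^2u|^2\le-C\det D^2u$. Thus $N$ is quasiregular and reverses
orientation. It is nowhere locally constant, since no $h_n$ is. The trace
condition expresses that $z(N)\times dX$ is closed.

3. {\em Counting preimages.} If $N(w)=n$ with $w\in D\setminus S$, then the
gradient of $h_n$ on the graph has an isolated zero of negative index. So $w$
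is critical \cite{AM}. By the maximum principle, each component of a set
$\{h_n>c\}$ in $\bar D$ contains the preimage of a vertex of $\Gamma$. For each
critical point, at level $c$ say, pick two of its sectors of $\{h_n>c\}$, pick
a vertex in the component of each, and join these vertices by an abstract edge.
A cycle or loop of such edges, with lowest level $c$, would give a Jordan curve
in $\{h_n\ge c\}$ enclosing a sector of $\{h_n<c\}$. The minimum principle
forbids this. So there are fewer than $k$ critical points in $D$.

4. Near the side points we extend $N$ by reflection in the great circle
orthogonal to the side. This gives a quasiregular map of finite valence outside
$S$. Isolated singularities of such a map are removable. The nonremovable
points form a closed countable set without isolated points, which must be
empty. The remaining assertions follow by continuity and openness.
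\end{proof}

\section{Passage to a polytope}

From now on $W$ is a polytope. In this section $\Gamma$ is not planar, and
constants depend only on $W$ and $\Gamma$ unless indicated otherwise.

\subsection{Rounding the polytope.}

Let $\|\cdot\|_W$ be the gauge function of $W$ and $B^3$ the unit ball. For
small $\eps>0$ put
\[
 W'_\eps=\{y:\|y\|_W+\eps|y|^2\le1\},\qquad W_\eps=W'_\eps+\eps B^3.
\]
The defining function of $W'_\eps$ is strongly convex, so its support point
depends on the normal in a Lipschitz way. The summand $\eps B^3$ gives
\eqref{eq:elliptic}. Thus $W_\eps$ is elliptic, and $W_\eps\to W$.

For $x\in\partial W$, let $y=y(x)$ be the point of $\partial W'_\eps$ on the
ray through $x$. The normals there are the directions $q+2\eps y$, where $q$
lies in the polar polytope $W^\circ$ and $\<q,x\>=1$. So the formulas
\[
 n=\frac{q+2\eps y}{|q+2\eps y|},\qquad z(n)=y+\eps n
\]
identify $S^2$ with the set of these pairs $(q,x)$, and divide it into cells of
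three kinds.

On a {\em facet cell}, $x$ runs through a facet of $W$ and $q$ is constant. On
a {\em vertex cell}, $x$ is a vertex $a$ of $W$, and $q$ runs through the dual
facet $C_a$ of $W^\circ$; here $dz=\eps\,dn$. On an {\em edge cell},
$x=x(\sigma)$ runs through an edge of $W$ and $q=q(t)$ through the dual edge.
We use affine parameters $(\sigma,t)\in[0,1]^2$ and write $d=x'(\sigma)$.

On an edge cell $y'=d+O(\eps)$. Differentiating $\<q,y\>+\eps|y|^2=1$ shows
that $y'$ is orthogonal to $n$ for every $t$. Therefore $\partial_\sigma n$ and
$\partial_tn$ are orthogonal, and
\begin{equation}\label{eq:edgecell}
\begin{gathered}
 \partial_\sigma n=\frac{2\eps y'}{|q+2\eps y|},\qquad
 |\partial_tn|\asymp1,\\
 \partial_\sigma z=R\,\partial_\sigma n\quad\text{with }R\asymp1/\eps,\qquad
 \partial_tz=\eps\,\partial_tn.
\end{gathered}
\end{equation}
In particular, the cell has area $O(\eps)$.

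\subsection{Straight lines.}

Let $X_\eps$ be a conformal minimizer for $W_\eps$, with Gauss map $N_\eps$.
Its Euclidean area is bounded independently of $\eps$.

For each edge cell, let $T\subset[0,1]$ consist of $0$, $1$ and those $t$ for
which $q(t)$ is orthogonal to a side of $\Gamma$ that is not parallel to $d$.
Each such side contributes at most one value. Let $T'$ be the set of
$t\in[0,1]$ at distance at least $\sqrt\eps$ from $T$. For small $\eps$ and
$t\in T'$, the normal $n(\sigma,t)$ is not orthogonal to any of these sides.

\begin{lem}\label{lem:lines}
For each edge cell there are $\sigma_0\in(0,1)$ and a set $T''\subset T'$ of
measure at least $1-C\eps^{1/4}$ with the following property. If $N_\eps(w)$
lies in
\[
 \Sigma=(\{\sigma_0\}\times T')\cup([0,1]\times T''),
\]
then $X_\eps(w)$ is within $2\eps^{1/4}$ of one of at most $C$ lines. These
lines are parallel to $d$ and meet the convex hull of $\Gamma$.
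\end{lem}

\begin{proof}
We work on the preimage of the cell. Let $e_1,e_2$ be the unit vectors along
$\partial_\sigma n,\partial_tn$. Put $\omega^i=\<dX_\eps,e_i\>$ and
$\<dN_\eps,e_i\>=\sum_j\beta_{ij}\omega^j$, where $\beta$ is symmetric. By
\eqref{eq:edgecell}, the trace condition of Proposition~\ref{prop:gauss} reads
\[
 R\beta_{11}+\eps\beta_{22}=0,\qquad\text{so}\qquad
 |\det\beta|=\beta_{12}^2+(\eps/R)\beta_{22}^2.
\]
The cell is covered at most $k$ times. Hence
$\int(\beta_{12}^2+\eps^2\beta_{22}^2)\,dA\le C\eps$.

Let $Y$ be the orthogonal projection of $X_\eps$ along $d$. Then
$dY=O(\eps)\,\omega^1+O(1)\,\omega^2$. Also, $\eps\,d\sigma$ is a bounded
multiple of $\beta_{11}\omega^1+\beta_{12}\omega^2$, and $dt$ is a bounded
multiple of $\beta_{12}\omega^1+\beta_{22}\omega^2$. By the Cauchy--Schwarz
inequality,
\[
 \int|dY\wedge d\sigma|+|dY\wedge dt|
 \le C\int\big(|\beta_{12}|+\eps|\beta_{22}|\big)\,dA\le C\sqrt\eps.
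\]
On the local inverse branches of $N_\eps$, the map $Y$ is a continuous
$H^1_{\rm loc}$ function of $(\sigma,t)$. By Fubini's theorem we can choose
$\sigma_0$ and $T''$ so that the segments which form $\Sigma$ contain no branch
value of $N_\eps$, and so that $Y$ varies by at most $\eps^{1/4}$ along any
lift of a part of one of them.

Now let $N_\eps(w)\in\Sigma$. Move within $\Sigma$ to $\sigma=\sigma_0$, and
then to the midpoint of the interval of $T'$ which contains $t$. Lift this
path, starting at $w$. If the lift exists, it ends at one of at most $k$
preimages of that midpoint. Otherwise it accumulates at a point of
$\partial D$. By Proposition~\ref{prop:gauss} and the choice of $T'$, this
point is mapped to a vertex of $\Gamma$ or to a side parallel to $d$. So we may
take the lines through the vertices of $\Gamma$ and through the points
$X_\eps(w')$, where $w'$ is a preimage of a midpoint.
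\end{proof}

\subsection{The limit surface.}

\begin{prop}\label{prop:limit}
There are a minimizer $X\in\CC(\Gamma)$ of $\AA_W$ and a finite union of lines
$\Lambda\supset\Gamma$ with the following properties.
\begin{enumerate}
\item $X$ is continuous on $\bar D$, and $X(O)$ lies in the convex hull of
$X(\partial O)$ for every open $O\subset D$.
\item $|\nabla X|^2\le CF(\nu)$ almost everywhere.
\item For each component $G$ of $D\setminus X^{-1}(\Lambda)$ there is a vertex
$a$ of $W$ such that $F(\nu)=\<a,\nu\>$ almost everywhere on $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Normalize the $X_\eps$ by a three point condition. Their Dirichlet integrals
are bounded. The Courant--Lebesgue lemma \cite{Co} and the maximum principle
for the height functions make them equicontinuous on $\bar D$. Along a sequence
$\eps\to0$ they converge, uniformly and weakly in $H^1$, to a map
$X\in\CC(\Gamma)$ satisfying (1). We may assume that the lines of
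Lemma~\ref{lem:lines} converge. Let $\Lambda$ be the union of their limits and
of the lines carrying the sides of $\Gamma$.

Being conformal minimizers, the $X_\eps$ are quasi-minima of the Dirichlet
integral with a uniform constant. They are therefore bounded in
$W^{1,r}_{\rm loc}$ for some $r>2$ \cite{GG}. So $\nu_\eps\to\nu$ weakly in
$L^1_{\rm loc}$, and $\int_OF(\nu)\le\liminf\int_OF(\nu_\eps)$ for every
measurable $O$. As $\AA_W(X_\eps)$ tends to the infimum of $\AA_W$, the map $X$
is a minimizer. Applying the inequality to $O$ and to its complement gives
$\int_OF(\nu_\eps)\to\int_OF(\nu)$. Since $|\nabla X_\eps|^2=2|\nu_\eps|$, this
yields (2).

To prove (3), fix a connected smooth domain $G'\Subset G$. For small $\eps$,
Lemma~\ref{lem:lines} shows that $N_\eps(G')$ misses all the sets $\Sigma$. We
shall construct cutoff functions for the vertices of $W$ which are nearly
constant along $N_\eps|_{G'}$.

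Let $Z\subset\partial W^\circ$ be the finite set of all points $q(t)$ with
$t\in T$. Fix $\delta>0$. For each vertex $a$, choose a smooth logarithmic
cutoff $\theta_a:\R^3\to[0,1]$ which is $1$ near $Z\cap C_a$, vanishes at
distance more than $\delta$ from this set, and has Dirichlet integral at most
$\delta$ over $\partial W^\circ$. Define a map $\pi_\eps$ of $\partial W^\circ$
to itself by
\[
 t\mapsto|T''\cap[0,t]|\,/\,|T''|
\]
on each edge, and by coning from an interior point on each facet. These maps
are uniformly Lipschitz and tend to the identity.

Let $U_a\subset S^2$ be the vertex cell of $a$ together with the adjacent edge
cells up to $\sigma=\sigma_0$. Put
\[
 \Theta_a=1\ \text{ on }U_a,\qquad
 \Theta_a=\theta_a(\pi_\eps(q))\ \text{ elsewhere}.
\]
The boundary of $U_a$ consists of sets $\{\sigma_0\}\times T'$ and of points
whose $q$ is within $C\sqrt\eps$ of $Z\cap C_a$. Near the latter points both
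formulas give $1$ when $\eps$ is small. So $\Theta_a$ is locally Lipschitz
outside the sets $\{\sigma_0\}\times T'$, and $\Theta_a\circ N_\eps\in H^1(G')$.
Moreover $\sum_a\Theta_a\ge1$.

We estimate the Dirichlet integral of $\Theta_a\circ N_\eps$ on $G'$, recalling
that null sets have null preimages under $N_\eps$. Facet cells contribute
nothing. On an edge cell, $\Theta_a$ is locally a Lipschitz function of
$|T''\cap[0,t]|$, while $t\notin T''$ on $N_\eps(G')$. So edge cells contribute
nothing either. Over a vertex cell, the trace condition says that $N_\eps$ is
anticonformal, and the cell is covered at most $k$ times. Therefore
\[
 \limsup_{\eps\to0}\int_{G'}|\nabla(\Theta_a\circ N_\eps)|^2
 \le C\limsup_{\eps\to0}\int_{\partial W^\circ}
 |\nabla(\theta_a\circ\pi_\eps)|^2\le C\delta.
\]

For some $a$ the mean of $\Theta_a\circ N_\eps$ over $G'$ is at least the
reciprocal of the number of vertices of $W$. By Poincar\'e's inequality, this
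function is then positive outside a set of measure $C(G')\delta$. Where it is
positive, $q$ is within $2\delta$ of $C_a$, and so
$F(N_\eps)-\<a,N_\eps\>\le C\delta$. The $\nu_\eps$ are equi-integrable on
$G'$. Letting $\eps\to0$ and then $\delta\to0$, we obtain
\[
 \min_a\int_{G'}\big(F(\nu)-\<a,\nu\>\big)=0.
\]
The integrand is nonnegative and there are finitely many vertices. Exhausting
$G$ proves (3).
\end{proof}

\section{Polyhedral solutions of Plateau's problem}

For each vertex $a$ of $W$ choose linear coordinates $(P_a,u_a)\in\R^2\times\R$
on $\R^3$, with $P_a$ a projection along $a$. Orient them so that the Jacobian
of $P_aX$ is a positive multiple of $\<a,\nu\>$. The planes
$u_a=\<p,P_a\>+{\rm const}$ whose upward normals satisfy $F(n)=\<a,n\>$ are
those with slope $p$ in a compact convex polygon $\Pi_a$. We choose $u_a$ so
that $0$ is interior to $\Pi_a$. The vertices and sides of $\Pi_a$ correspond
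to the facets and edges of $W$ through $a$.

The point of these coordinates is that {\em the relative area of a graph with
gradient in $\Pi_a$ depends only on its domain}.

\subsection{Decomposition into graphs.}

Let $X$ and $\Lambda$ be as in Proposition~\ref{prop:limit}. Let $\Delta$ be
the space obtained from $\bar D$ by collapsing each component of each fibre of
$X$ to a point, and let $\bar X:\Delta\to\R^3$ be the induced map.

\begin{lem}\label{lem:tiles}
The space $\Delta$ is a closed disc, and $\bar X$ maps its boundary
homeomorphically onto $\Gamma$. It has a finite cell decomposition with the
following properties.
\begin{enumerate}
\item Each face has a label $a$. It is mapped homeomorphically, preserving
orientation, onto the graph of a Lipschitz function over a convex polygon in
the $P_a$-plane, with gradient in $\Pi_a$. The relative areas of these graphs
sum to at most $\AA_W(X)$.
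\item Each edge is either {\em fixed}, and then it is mapped onto a straight
segment, or {\em free}. A free edge separates two faces with the same label
whose projections lie on opposite sides of its projection.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\bar D$ as a subset of the sphere. By Proposition~\ref{prop:limit}(1),
no component of a fibre separates the sphere. Moore's theorem \cite{Mo} says
that the quotient of the sphere by an upper semicontinuous decomposition into
nonseparating continua is again a sphere. The image of $\partial D$ is a Jordan
curve which is mapped homeomorphically onto $\Gamma$, and $\Delta$ is one of
the closed discs it bounds. The fibres of $\bar X$ are totally disconnected. By
compactness, connected subsets of $\Delta$ with small image are therefore small.

Label each component of $D\setminus X^{-1}(\Lambda)$ by a vertex as in
Proposition~\ref{prop:limit}(3), and let $G_a$ be the union of the components
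with label $a$. By (2) and (3) of that proposition, $P_aX$ is quasiregular on
$G_a$. It is constant on no component, for $X$ would then be constant there,
with value in $\Lambda$. So it is open and discrete, and $G_a$ embeds in
$\Delta$.

Choose finitely many lines in the plane which cover $P_a(\Lambda)$, and call
the components of their complement {\em chambers}. Since
$X(\partial G_a)\subset\Lambda$, the map $P_aX|_{G_a}$ is proper over each
chamber. It is thus a branched covering of some finite degree $j$. The preimage
of a closed disc in the chamber is a planar surface with at most $j$ boundary
curves. By the Riemann--Hurwitz formula there are at most $2j$ branch points.

Add lines through all these branch values. The preimage in $G_a$ of the new
chambers then has finitely many components, and each is mapped homeomorphically
onto a bounded chamber. On such a component, $X$ parametrizes a graph with
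gradient in $\Pi_a$, which extends to the closed chamber. The inverse map from
the chamber to $\Delta$ is uniformly continuous, by the last sentence of the
first paragraph. It extends to an embedding of the closed chamber, because
$P_a\bar X$ is a left inverse. We call the image a {\em tile}. The tiles have
the properties in (1).

The set $\bar X^{-1}(\Lambda)$ has no interior. Indeed, on an open set which is
mapped into $\Lambda$ we have $\nu=0$, so $X$ is locally constant there by
Proposition~\ref{prop:limit}(2). The preimages of the lines in $G_a$ have no
interior either. So the finitely many tiles cover $\Delta$.

Together with the exterior of $\Delta$, the tiles are closed Jordan domains
with disjoint interiors which cover the sphere. Three of them have at most two
points in common, since $K_{3,3}$ is not planar. Near a point which belongs to
exactly two of them, their boundaries coincide. Hence the boundaries form a
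finite graph, among whose vertices we include the corners of the tiles.

An edge which is mapped into $\Lambda$ becomes straight after finite
subdivision, and we call its parts fixed. This includes all boundary edges. Any
other edge contains a point of some $G_a$. Both adjacent tiles then have label
$a$, and they project to opposite sides because $P_aX$ is open at that point.
\end{proof}

\subsection{The main theorem.}

\begin{thm}\label{thm:main}
Let $W\subset\R^3$ be a convex polytope with the origin in its interior, and
let $\Gamma\subset\R^3$ be an oriented simple closed polygon. Then $\Gamma$
bounds a polyhedral disc $m$, with finitely many faces, such that
\[
 \AA_W(m)\le\AA_W(X)\qquad\text{for all }X\in\CC(\Gamma).
\]
The disc $m$ is minimal relative to $W$ in the sense of
Definition~\ref{def:min}.
\end{thm}

\begin{proof}
If $\Gamma$ is planar, the flat polygon will do: we have
$\AA_W(X)\ge F(\int\nu)$, and $\int\nu$ depends only on $\Gamma$. Otherwise we
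use Lemma~\ref{lem:tiles}. Let $\Xi$ be the union of the fixed edges and of all
vertices, and cut $\Delta$ along $\Xi$. Each resulting piece $E$ has a single
label $a$ and consists of finitely many convex polygons glued along free edges.
Away from $\Xi$, the map $P=P_a\bar X$ is a local homeomorphism, which gives
$E$ a flat structure. Put $u=u_a\circ\bar X$.

Measure the length $\ell$ of oriented paths in $E$ by the possibly asymmetric
norm $\|v\|=\max_{p\in\Pi_a}\<p,v\>$. Since $\nabla u\in\Pi_a$, we have
$u(w)-u(w')\le\ell(\gamma)$ for each path $\gamma$ from $w'$ to $w$. Define
\[
 \hat u(w)=\min\{u(w')+\ell(\gamma):\ w'\in\Xi,\
 \gamma\text{ a path in }E\text{ from }w'\text{ to }w\}.
\]
The minimum exists by compactness. The function $\hat u$ equals $u$ on $\Xi$,
and it satisfies the same inequality as $u$. So it is Lipschitz, with
$\nabla\hat u\in\Pi_a$. The maps $(P,\hat u)$ on the pieces therefore fit
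together to a continuous map $m:\Delta\to\R^3$ with boundary $\Gamma$. Each
tile keeps its relative area, and hence $\AA_W(m)\le\AA_W(X)$.

It remains to show that $m(E)$ lies in finitely many planes. Let $w\notin\Xi$.
Among the paths which realize $\hat u(w)$, take one of least Euclidean length.
It meets $\Xi$ only at its initial point $w'$, since otherwise we could discard
an initial part. It is locally straight, since a chord is no longer than an arc
in either norm. Thus, with $v=P(w)-P(w')$,
\[
 \hat u(w)=u(w')+\|v\|.
\]
If $w'$ is a vertex, then $m(w)$ lies in a plane through $\bar X(w')$ whose
slope is a vertex of $\Pi_a$. There are finitely many such planes.

Otherwise $w'$ is interior to a fixed edge, whose image has direction
$(b,\kappa)\in\R^2\times\R$, say. The vector $v$ is not parallel to $b$, and
the nearby points of this edge are joined to $w$ by nearby segments. So the
convex function $\tau\mapsto\kappa\tau+\|v-\tau b\|$ has a minimum at $0$.
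Hence there is a $p\in\Pi_a$ with
\[
 \<p,v\>=\|v\|,\qquad\<p,b\>=\kappa.
\]
The point $m(w)$ lies in the plane of slope $p$ which contains the edge. Now
$p$ is a vertex of $\Pi_a$, or it lies on a side orthogonal to $v$. Such a side
is transversal to the line $\<p,b\>=\kappa$. So each fixed edge gives rise to
finitely many planes.

On every tile, $\hat u$ is thus a continuous function whose graph lies in
finitely many planes, and so it is piecewise affine. After subdivision, $m$ is
a polyhedral disc. It minimizes $\AA_W$ because $X$ does, and
Proposition~\ref{prop:EL} gives the last statement.
\end{proof}

\begin{remark}
One cannot ask that all minimizers be polyhedral. Any disc whose normals lie in
the normal cone of a single vertex of $W$ is a minimizer, and it may well be
curved.
\end{remark}

\begin{example}
If $W$ is the octahedron $|z_1|+|z_2|+|z_3|\le1$, the relative area of a flat
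piece is the largest area of its coordinate projections. This is the area which
\cite{Z} considers in the maximum norm. Theorem~\ref{thm:main} answers the
question raised there in dimension three, for the problem of disc type. The
competitors in \cite{Z} are general currents.
\end{example}

\subsection{The smooth limit.}

\begin{cor}
Let $\alpha(\Gamma)$ be the least Euclidean area in $\CC(\Gamma)$. If
$rB^3\subset W\subset B^3$, then the Euclidean area of the disc $m$ of
Theorem~\ref{thm:main} is at most $\alpha(\Gamma)/r$. For any sequence of such
polytopes with $r\to1$, a subsequence of the discs, parametrized conformally
and normalized at three points, converges strongly in $H^1$ to a least area
disc of Douglas and Rad\'o.
\end{cor}

\begin{proof}
The bound follows from $r|\nu|\le F(\nu)\le|\nu|$. For conformal
parametrizations the Dirichlet integral is twice the area, so they form a
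minimizing sequence for the Dirichlet integral in $\CC(\Gamma)$. A subsequence
converges weakly to a Douglas--Rad\'o solution \cite{Co}. The Dirichlet
integrals converge as well, so the convergence is strong.
\end{proof}

If $W$ is inscribed in the unit sphere and the circumcircles of its facets have
radius at most $\varrho$, we can take $r=\sqrt{1-\varrho^2}$. The error in area
is then of second order in the mesh size of the Gauss image.

\section{Concluding remarks}

Several questions remain open. Our solutions may have self-intersections, their
faces need not be convex after coplanar ones are merged, and the proof gives no
explicit bound for their number. It would be useful to know for which data the
solution is a quadrilateral net of the kind occurring in
Proposition~\ref{prop:converse}. The disc topology enters the proof through the
bound for the degree of the Gauss map, and we do not know whether polyhedral
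minimizers always exist when the genus is left free. The corresponding problem
for nonzero constant mean curvature is also open to us.

\end{document}
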